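\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\begin{center}
\large\textbf{Non-perturbative kernel for the Generalized Uncertainty Principle corrected harmonic oscillator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}
\emph{The Generalized Uncertainty Principle (GUP) adds higher powers of momentum, with a small coefficient $\beta$, to the non-relativistic Hamiltonian. The kernels of these Hamiltonians are usually computed to first or second order in $\beta$. In this article we construct the oscillator kernel without expanding in $\beta$. It is an explicit sum over infinitely many classical paths, plus a continuous term that tends to the usual kernel as $\beta\to0$. The weights of these paths do not depend on $\beta$, so every perturbative kernel has a mean square error that does not vanish with $\beta$. For the $\beta p^4$ Hamiltonian the sum is a quartic Weyl series. If one explicit number built from $\beta$ is irrational and not Liouville, the kernel is H\"older continuous at every positive time, though nowhere continuously differentiable. If that number is rational, the kernel is unbounded at a dense set of times.}

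\section{Introduction:}

A minimum measurable length can be built into quantum mechanics by deforming the Heisenberg algebra \cite{kempf}. In one dimension, $[x,p]=i\hbar(1+3\beta p^2)$ gives $\Delta x_{min}=\hbar\sqrt{3\beta}$. To first order in $\beta$ this algebra is realized by $p=p_0(1+\beta p_0^2)$ with canonical $p_0$, and the Hamiltonian becomes \cite{dv}
\begin{equation}
H=\frac{p_0^2}{2m}+\frac{\beta}{m}p_0^4+V(x). \label{ham}
\end{equation}

Das and Pramanik \cite{dp} computed the free kernel of (\ref{ham}) to first order by the Hamiltonian path integral \cite{garrod}. They also treated the second order, where $\beta^2p_0^6/2m$ is added. From the positivity of the truncated probability they inferred an upper bound on momentum. Another deformation was treated in \cite{pfma}. The oscillator kernel was considered in \cite{gb}, corrected by Park and Jung \cite{pj}, and extended in \cite{park,bg}. All these kernels are expansions in $\beta$. The exactly solvable oscillator of \cite{kempf} is a different model, in which $p_0$ ranges over a bounded interval.

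For an oscillator, (\ref{ham}) is an anharmonic Schr\"odinger operator in momentum space. Yajima \cite{yajima} proved that the kernel of such an operator is nowhere $C^1$ in its time and space variables, and explained this by the fast classical motion at high energy. The infinitely many classical paths of the quartic oscillator are discussed in \cite{ft}, and the propagation of singularities for related operators in \cite{crw}. Yajima's theorem applies here to the momentum space kernel. In this work we determine the position space kernel, which is the one computed in \cite{dp,gb,pj}. Its behaviour resembles the Talbot effect of periodic systems \cite{bk,osk,kr,bops}, although nothing in the Hamiltonian is periodic.

We take $V=m\omega^2x^2/2$ and use units $\hbar=m=\omega=1$, so that the only parameter is
\[
g=\beta m\hbar\omega .
\]
From now on $p$ is the canonical momentum. To allow any order of truncation we consider
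\begin{equation}
H=W(p)+\frac{x^2}{2},\qquad W(p)=\frac{w(\sqrt g\,p)}{g},\qquad w(\rho)=\frac{\rho^2}{2}+\sum_{j=2}^d w_j\rho^{2j}, \label{H}
\end{equation}
with $w_2=1$, $w_j\ge0$ and $w_d>0$. The case $d=2$ is (\ref{ham}), and $d=3$, $w_3=1/2$ is the second order Hamiltonian of \cite{dp}.

The kernel $K_g(t;x,y)$ is the distribution kernel of $e^{-itH}$, $t>0$. By the Trotter formula it is the limit of the time sliced phase space integral, with the potential evaluated at one end of each slice. In terms of real normalized eigenfunctions,
\begin{equation}
K_g(t;x,y)=\sum_{n\ge0}e^{-itE_n}\psi_n(x)\psi_n(y). \label{spec}
\end{equation}
For $g=0$ and $t\notin\pi\mathbb Z$ this is Mehler's kernel $K_0$, which is smooth and has $|K_0|^2=1/(2\pi|\sin t|)$. We write $a\asymp b$ when $a/b$ lies between two positive constants.

\section{Kernel for GUP corrected oscillator:}

We first recall what happens for a free particle, where the kernel is the well studied integral $(2\pi)^{-1}\int e^{ip(x-y)-itW(p)}dp$ \cite{bks}. Since $W''\ge1$, there is exactly one real stationary point, given by $W'(p)=v=(x-y)/t$. As $g\to0$ with $\sqrt g\,v$ fixed, stationary phase gives
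\[
|K|^2=\frac{1+O(g)}{2\pi t\,W''(p)},\qquad \frac1{W''(p)}=1-12gv^2+O(g^2v^4).
\]
The first two terms are the factor found in \cite{dp}. The full expression $1/W''$ is positive for every $v$, so the momentum bound comes from the truncation. In this case there is a single classical path, and perturbation theory finds it.

For the oscillator there are many paths. Consider the orbit whose largest momentum is $\rho/\sqrt g$, and write
\begin{equation}
2\big(w(\rho)-w(\rho s)\big)=\rho^2(1-s^2)G,\qquad G=1+2\sum_{j=2}^dw_j\rho^{2j-2}(1+s^2+\dots+s^{2j-2}). \label{G}
\end{equation}
The orbit has half period $\tau(\rho)$ and action variable $I(\rho)/g$, where
\begin{equation}
\tau(\rho)=2\int_0^1\frac{ds}{\sqrt{(1-s^2)G}},\qquad I(\rho)=\frac{2\rho^2}{\pi}\int_0^1\sqrt{(1-s^2)G}\,ds. \label{tauI}
\end{equation}
The function $\tau$ decreases strictly from $\pi$ to $0$. Hence for every integer $k>t/\pi$ there is a unique $\rho_k>0$ with
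\[
k\,\tau(\rho_k)=t .
\]
This orbit makes $k$ half oscillations in time $t$. We put
\[
q_k=\frac{1}{k\,w'(\rho_k)|\tau'(\rho_k)|},\qquad S_k=\pi kI(\rho_k)-t\,w(\rho_k),\qquad z_k=x-(-1)^ky .
\]
None of $\rho_k,q_k,S_k$ depends on $g$. By (\ref{tauI}), $\rho_k\asymp k^{1/(d-1)}$ and $q_k\asymp k^{-2}$. The two directions of motion along the orbit together contribute
\begin{equation}
A_k=(-i)^k\sqrt{\frac{2q_k}{\pi i}}\;\exp\Big(\frac{iS_k}{g}+\frac{iq_kz_k^2}{2}\Big)\cos\frac{\rho_kz_k}{\sqrt g}. \label{Ak}
\end{equation}

\begin{theorem}\label{t1}
For all $g>0$ and $t>0$,
\begin{equation}
K_g(t;x,y)=\sum_{k>t/\pi}A_k+R_g(t;x,y). \label{main}
\end{equation}
The series converges in $L^2_{loc}(\mathbb R^2)$, and $R_g$ is locally H\"older continuous in $(x,y)$ with every exponent below $1$. If $t\notin\pi\mathbb Z$, then $R_g\to K_0$ locally uniformly as $g\to0$.
\end{theorem}

The statements about $R_g$ are proved in appendices 1 and 2. To see that the series converges, split the cosine and write $A_k=A_k^++A_k^-$, so that $|A_k^\pm|^2=q_k/2\pi$. Let $\chi\in C_c^\infty(\mathbb R^2)$ and $g\le g_0$. Two integrations by parts in $x$ give, for signs $s,s'$,
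\begin{equation}
\Big|\iint\chi\,A_k^s\,\overline{A_l^{s'}}\,dx\,dy\Big|\le C\sqrt{q_kq_l}\,\Big(1+\frac{|s\rho_k-s'\rho_l|}{\sqrt g}\Big)^{-2}. \label{pair}
\end{equation}
There are $O((1+j)^{d-2})$ values of $k$ with $j\le\rho_k<j+1$, and each has $\sqrt{q_k}=O((1+j)^{1-d})$. The sum of $\sqrt{q_k}$ over this window is therefore $O(1/(1+j))$, which is square summable in $j$. By Young's inequality the right side of (\ref{pair}) is summable over $k$ and $l$. This proves convergence in $L^2_{loc}$.

The same estimate gives the probability. As $g\to0$, every term with $(k,s)\ne(l,s')$ tends to zero, and the double series is dominated by its bound at $g_0$. The cross term between $\sum A_k$ and $K_0$ is at most $Cg\sum\sqrt{q_k}/\rho_k^2=O(g)$. Thus for $t\notin\pi\mathbb Z$,
\begin{align}
\lim_{g\to0}\iint\chi\,|K_g-K_0|^2&=D(t)\iint\chi,\qquad D(t)=\frac1\pi\sum_{k>t/\pi}q_k>0, \label{gap}\\
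\lim_{g\to0}\iint\chi\,|K_g|^2&=\Big(\frac1{2\pi|\sin t|}+D(t)\Big)\iint\chi . \label{prob}
\end{align}
So the locally averaged probability exceeds the usual one by an amount that does not vanish with $\beta$.

The kernel of \cite{pj}, like any finite truncation of the series in $\beta$, tends to $K_0$ locally uniformly. By (\ref{gap}) its mean square error tends to $D(t)$. The perturbation series is still asymptotic when it acts on a fixed Schwartz wave function, as one sees by iterating Duhamel's formula. The two facts are consistent because the $A_k$ oscillate with wavelength $2\pi\hbar\sqrt\beta/\rho_k$, and such a wave function averages them out.

For the Hamiltonian (\ref{ham}), that is $d=2$, we can go further. Now $G=1+2\rho^2(1+s^2)$, so for large $\rho$ both $\rho\tau$ and $I/\rho^3$ are power series in $\rho^{-2}$. We need the integrals
\[
\varpi=2\int_0^1\frac{ds}{\sqrt{1-s^4}}=\frac{\Gamma(1/4)^2}{\sqrt{8\pi}},\qquad \int_0^1\frac{ds}{(1+s^2)\sqrt{1-s^4}}=\frac\varpi4+\frac{\pi}{4\varpi}.
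\]
The second follows by integrating the derivative of $s\sqrt{1-s^4}/(1+s^2)$ and using Euler's formula $\int_0^1s^2(1-s^4)^{-1/2}ds=\pi/2\varpi$. Expanding (\ref{tauI}) and inverting, we obtain
\[
\tau=\frac{\varpi}{\sqrt2\,\rho}\Big(1-\frac{1+\pi/\varpi^2}{8\rho^2}+O(\rho^{-4})\Big),\qquad w=\frac{\varpi^4}{4\tau^4}-\frac{\pi}{4\tau^2}+O(1).
\]
The function $\pi I-\tau w$ is $\tau^{-3}$ times a power series in $\tau^2$. Its $\tau$ derivative is $-w$, because $\pi\,dI/dw=\tau$. Since $S_k$ is $k$ times its value at $\tau=t/k$, there is a real constant $c_*$ such that
\begin{equation}
\begin{gathered}
S_k=\frac{\varpi^4k^4}{12t^3}-\frac{\pi k^2}{4t}+c_*t+O(k^{-2}),\qquad \rho_k=\frac{\varpi k}{\sqrt2\,t}+O(k^{-1}),\\
q_k=\frac{t}{2\varpi^2k^2}\Big(1+O\Big(\frac{t^2}{k^2}\Big)\Big).
\end{gathered}\label{largek}
\end{equation}
In particular, for small $t$ the ratio of the two terms in (\ref{prob}) is asymptotic to $\pi^2t^2/6\varpi^2$. Since $t$ stands for $\omega$ times the physical time, the excess disappears in the free limit, as it should.

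The phases in (\ref{largek}) are polynomial in $k$ up to a small error. Define
\begin{gather*}
\alpha=\frac{\varpi^4}{24\pi gt^3},\qquad\gamma=\frac1{8gt},\qquad\kappa=\frac{\varpi}{\sqrt{2g}\,t},\\
c_k=(-i)^ke^{2\pi i(\alpha k^4-\gamma k^2)},\qquad \mathcal N=\frac{e^{ic_*t/g}}{\varpi}\sqrt{\frac{t}{\pi i}} .
\end{gather*}
The coefficients $\alpha$ and $\gamma$ both vary with time, but the combination
\begin{equation}
\Lambda=\frac{\alpha}{\gamma^3}=\frac{\Gamma(1/4)^8}{3\pi^3}\,(\beta m\hbar\omega)^2 \label{Lambda}
\end{equation}
does not. This number controls the kernel at all times.

\begin{theorem}\label{t2}
For $d=2$ and all $g>0$, $t>0$,
\begin{equation}
K_g(t;x,y)=\mathcal N\sum_{k\ge1}\frac{c_k}{k}\cos(\kappa kz_k)+\widetilde R_g, \label{weyl}
\end{equation}
where $\widetilde R_g$ is locally H\"older continuous with every exponent below $1$. Moreover:
\begin{enumerate}
\item[(a)] Suppose that $|\Lambda-a/b|\ge c\,b^{-\mu}$ for some $c>0$, $\mu\ge2$ and all integers $a$ and $b\ge1$. Then at every $t>0$ the kernel is locally H\"older continuous in $(x,y)$ with every exponent below $1/(6\mu)$. For almost every $\beta$ this gives every exponent below $1/12$.
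\item[(b)] Suppose that $\Lambda$ and $gt$ are rational, and let $Q$ be an even period of $c_k$. Then
\[
K_g=-\mathcal N\sum_{r=0}^{Q-1}a_r\log\Big|2\sin\Big(\frac{\kappa(x-y)}2+\frac{\pi r}{Q}\Big)\Big|+F_{step}(x+y)+\widetilde R_g .
\]
Here $a_r=Q^{-1}\sum_{0\le k<Q,\ k\ \mathrm{even}}c_ke^{-2\pi irk/Q}$, so that $\sum|a_r|^2=1/2$, and $F_{step}$ is a non-constant periodic step function. In particular the kernel is unbounded.
\item[(c)] Suppose that $\Lambda$ or $gt$ is irrational. Then for every $\chi\in C_c^\infty(\mathbb R^2)$,
\begin{equation}
\lim_{h\to0}\frac1{|h|}\iint\chi\,|K_g(t;x+h,y)-K_g(t;x,y)|^2\,dx\,dy=\frac{1}{2\varpi\sqrt{2g}}\iint\chi . \label{incr}
\end{equation}
Hence there is no open set on which the kernel is H\"older continuous with an exponent above $1/2$.
\end{enumerate}
\end{theorem}

The proof is given in appendix 3. Equation (\ref{incr}) says that the mean square increment grows linearly in $|h|$, as for Brownian motion. The coefficient is independent of time and inversely proportional to the minimum length.

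\section{Conclusions and future prospects:}

We have constructed the kernel of the GUP corrected oscillator at finite $\beta$, for every Hamiltonian of the form (\ref{H}). Besides the term that tends to the usual kernel, it contains one term for each number $k>t/\pi$ of half oscillations. These terms carry the momenta $\rho_k/\sqrt\beta$, which have no upper bound, and they survive in mean square as $\beta\to0$. For the $\beta p^4$ Hamiltonian, a rational $\Lambda$ gives logarithmic singularities at a dense set of times, while an irrational non-Liouville $\Lambda$ gives a continuous kernel at all positive times.

The additional paths have momenta of order $1/\sqrt\beta$ or more, where a polynomial Hamiltonian is only a model. Our results concern these Hamiltonians as they are used in the literature, and we do not claim an observable effect. For almost every $\beta$ the best H\"older exponent lies between $1/12$ and $1/2$, and its value remains open. Boundedness for Liouville $\Lambda$ and the extension to higher dimensions also remain open.

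\section{Appendix: 1}

Here we find the high eigenvalues and eigenfunctions, uniformly in $0\le g\le g_0$ and $|x|\le L$. Constants may depend on $w,g_0,L$, but not on $g$ or $n$.

For $\nu>0$ define $P=P(\nu)$ by
\[
\nu=\frac1\pi\int_{-P}^P\sqrt{2(W(P)-W(p))}\,dp .
\]
For $g>0$ the right side is $I(\sqrt gP)/g$. Put $E=W(P)$, $v=W'(P)$ and $\Omega=dE/d\nu=\pi/\tau(\sqrt gP)$. By (\ref{G}), $G\asymp(1+\rho)^{2d-2}$ and $0\le(\rho\partial_\rho)^jG\le C_jG$. Hence $\log\nu$ and $\log E$, as functions of $\log P$, have first derivatives in $[2,2d]$ and bounded higher derivatives. For $\nu\ge1$ this gives
\begin{equation}
\begin{gathered}
\Omega\asymp(1+\sqrt gP)^{d-1},\qquad \nu\asymp P^2\Omega,\qquad E\asymp P^2\Omega^2,\qquad v\asymp P\Omega^2,\\
P'=\Omega/v\asymp P/\nu,\qquad c\,\nu^{1/(d+1)}\le P\le C\nu^{1/2}.
\end{gathered}\label{sizes}
\end{equation}
Also, each $\nu$ derivative of $P$, $E$ or $1/v$ gains a factor $O(1/\nu)$. The quantity $-\rho\tau'/\tau$ is a weighted average of $\rho\,\partial_\rho G/2G$. So for any fixed $\delta>0$,
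\begin{equation}
E''\asymp\Omega/\nu\qquad\text{when } g\nu\ge\delta. \label{convex}
\end{equation}

We claim that for $n\ge n_0$ and $\nu=n+\frac12$,
\begin{gather}
E_n=E(\nu)+O(P^{-2}), \label{En}\\
\psi_n(x)=\sqrt{\frac{2P'}{\pi}}\cos\Big(\Theta(x)-\frac{n\pi}2\Big)+r_n(x),\qquad \Theta(x)=Px-\frac{x^3}{6v},\qquad |r_n|+\frac{|r_n'|}{P}\le\frac C\nu. \label{psin}
\end{gather}
Until the last step of the proof, $\nu,P,\Omega,v$ are taken at the exact energy $E=E_n$.

\medskip\noindent\emph{Eigenvalues.} In momentum space put $s=p/P$ and $u=P\sqrt{2E}\asymp\nu$. The eigenvalue equation becomes
\[
\varphi_{ss}=u^2f(s)\varphi,\qquad f=\frac{W(Ps)}E-1=\sum_{j=1}^db_js^{2j}-1,\qquad b_j\ge0,\quad\sum b_j=1 .
\]
These $f$ form a compact family, with simple zeros at $\pm1$. Let $\zeta$ be the increasing solution of $\zeta\zeta'^2=f$ on $(-1,\infty)$ with $\zeta(1)=0$. Put $z=u^{2/3}\zeta$ and $\Phi=\zeta'^{-1/2}\Ai(z)$. Then
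\[
\Phi''=(u^2f+\sigma)\Phi,\qquad \sigma=\zeta'^{1/2}(\zeta'^{-1/2})'' .
\]
We have $\sigma=O((1+|s|)^{-2})$ on $s\ge-\frac12$, and $f\ge s^2-1$ for $s\ge1$. So $\int_{-1/2}^\infty|\sigma||f|^{-1/2}ds$ is uniformly bounded. Under this condition Olver's theorem \cite[Ch.~11, Thm.~3.1]{olver} gives a solution $Y=\Phi+\epsilon$, decaying at $+\infty$, with
\begin{equation}
|\epsilon|\le\frac Cu\,\zeta'^{-1/2}(1+|z|)^{-1/4}e^{-\frac23z_+^{3/2}}\quad(s\ge-\tfrac12),\qquad |\epsilon'|\le Cu^{-1/6}\quad(|s|\le\tfrac12). \label{olv}
\end{equation}
In $L^2(-\frac12,\infty)$ we thus have $\|\Phi\|=O(u^{-1/6})$ and $\|\epsilon\|=O(u^{-7/6})$.

Since $u\int_0^1|f|^{1/2}ds=\pi\nu/2$, the Airy asymptotics show that $Y(0)$ and $Y'(0)$ are nonzero multiples of
\[
\cos(\pi\nu/2-\pi/4)+O(1/u)\quad\text{and}\quad\sin(\pi\nu/2-\pi/4)+O(1/u).
\]
The eigenfunction has parity $(-1)^n$, so one of these vanishes. Hence $\nu-\frac12$ is within $O(1/u)$ of an integer. By the min-max principle, $E_n\ge n+\frac12$ and $E_n$ is continuous in $g\in[0,g_0]$. For $n\ge n_0$ the integer therefore cannot change with $g$, and at $g=0$ it is $n$. Thus
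\begin{equation}
\nu=n+\tfrac12+O(1/n). \label{BS}
\end{equation}
This gives (\ref{En}), because $\Omega/\nu\asymp P^{-2}$.

\medskip\noindent\emph{Normalization.} Write the normalized eigenfunction as $\varphi_n(p)=aY(p/P)$ with $a>0$. The function $z\Ai^2-\Ai'^2$ is a primitive of $\Ai^2$, and equals $-\pi^{-1}(-z)_+^{1/2}+O((1+|z|)^{-1})$. We integrate $\int\Phi^2ds=\int\zeta'^{-2}\Ai^2(u^{2/3}\zeta)\,d\zeta$ by parts over $0\le s\le2$, the rest being exponentially small. With (\ref{olv}) this gives
\[
\int_0^\infty Y^2ds=\frac{u^{-1/3}}{2\pi}\int_0^1\frac{ds}{\sqrt{|f|}}+O(u^{-4/3}\log u),\qquad \int_0^1\frac{ds}{\sqrt{|f|}}=\frac{\pi u}{2P^2\Omega}.
\]
Therefore
\begin{equation}
a^2=2\Omega Pu^{-2/3}\big(1+O(u^{-1}\log u)\big),\qquad a^2Pu^{-1/3}\asymp1 . \label{norm}
\end{equation}

\medskip\noindent\emph{A local bound.} For every Schwartz function $\psi(x)$ and $P\ge1$,
\begin{equation}
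\sup_{|x|\le L}\Big(|\psi|+\frac{|\psi'|}P\Big)\le CB,\qquad B=\|\psi\|+\frac{\|(H-E)\psi\|}{v}. \label{local}
\end{equation}
To prove it, note that $W''\le C(1+W)$, so
\[
\operatorname{Re}\langle W\psi,x^2\psi\rangle\ge-\tfrac12\langle\psi,W''\psi\rangle\ge-C\langle\psi,(1+H)\psi\rangle .
\]
Expanding $\|H\psi\|^2$, we get $\|W\psi\|\le C(\|H\psi\|+\|\psi\|)$. Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-L,L]$. The commutator $[W,\chi]$ is a finite sum of constant multiples of $\chi^{(j)}(x)W^{(j)}(p)$, $j\ge1$. Since $|W^{(j)}(p)|\le C(E+W(p))/P$ and $E/P\asymp v$, it follows that
\[
\|(W-E)\chi\psi\|\le CvB .
\]
Comparing monomials gives $|W(p)-E|\ge E|p^2-P^2|/P^2$. So $(1+|p^2-P^2|/P)\,\widehat{\chi\psi}$ has $L^2$ norm at most $CB$. The function $(1+|p|/P)/(1+|p^2-P^2|/P)$ has bounded $L^2$ norm. Fourier inversion and the Cauchy--Schwarz inequality now give (\ref{local}).

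\medskip\noindent\emph{Fourier transform.} Choose smooth cutoffs $\theta,\theta_1$ as follows. Let $\theta(s)+\theta(-s)=1$ and $\theta=0$ for $s\le-\frac12$. Let $\theta_1=1$ for $s\le2$ and $\theta_1=0$ for $s\ge3$. With $h=a\theta Y$ we have $\varphi_n(p)=h(p)+(-1)^nh(-p)$. Put $\tilde h=a\theta\theta_1\Phi$. Then
\[
(\partial_s^2-u^2f)(h-\tilde h)=a\big(2\theta'\epsilon'+\theta''\epsilon-\theta\theta_1\sigma\Phi-2\theta_1'\Phi'-\theta_1''\Phi\big).
\]
The last two terms are exponentially small, and $H-E=-(\partial_s^2-u^2f)/2P^2$. By (\ref{olv}) and (\ref{norm}), in $L^2(dp)$,
\[
\|h-\tilde h\|=O(1/\nu),\qquad\|(H-E)(h-\tilde h)\|=O(P^{-2}).
\]
Since $P^2v\ge c\nu$, the bound (\ref{local}) shows that $h-\tilde h$ contributes only to $r_n$.

To transform $\tilde h$, put $\eta=P\zeta/\zeta'(1)$. Then $z=\lambda\eta$, where $\lambda^3=u^2f'(1)/P^3=2v$, and
\[
\int e^{ixp}\tilde h\,dp=\frac{a}{\lambda\sqrt{\zeta'(1)}}\int\lambda\Ai(\lambda\eta)F(\eta)\,d\eta,\qquad F=e^{ixp(\eta)}\theta\theta_1\Big(\frac{\zeta'(1)}{\zeta'}\Big)^{3/2}.
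\]
By (\ref{norm}), the square of the prefactor is $(\Omega/v)(1+O(u^{-1}\log u))$. The function $F$ is supported in $|\eta|\le CP$ and has bounded derivatives, so $\|F\|_{H^7}=O(P^{1/2})$. Also $F(0)=e^{ixP}$ and $F'''(0)=e^{ixP}((ix)^3+O(1/P))$. We use $\int\lambda\Ai(\lambda\eta)e^{i\xi\eta}d\eta=e^{-i\xi^3/3\lambda^3}$ and expand this exponential to first order, obtaining
\begin{align*}
\int\lambda\Ai(\lambda\eta)F\,d\eta&=F(0)+\frac{F'''(0)}{3\lambda^3}+O\big(\lambda^{-6}\|F\|_{H^7}\big)\\
&=e^{i\Theta(x)}+O\Big(\frac1{Pv}+\frac{P^{1/2}}{v^2}\Big).
\end{align*}
Applying the same formula to $\partial_xF$ shows that an $x$ derivative costs a factor $O(P)$ in the error. We have $P'\le C/P$ and $v^2\ge Pv\ge c\nu$. So all these errors, including the one in the prefactor, are $O(1/\nu)$ after multiplication by $\sqrt{P'}$.

Taking $\psi_n=(-i)^n(2\pi)^{-1/2}\int e^{ixp}\varphi_n\,dp$ now gives (\ref{psin}) at the exact energy. By (\ref{BS}), replacing $\nu$ by $n+\frac12$ changes $P$ by $O(P'/\nu)$, and changes $P'$ and $v$ by relative amounts $O(\nu^{-2})$. These changes are absorbed in $r_n$.

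\section{Appendix: 2}

Here we complete the proof of Theorem \ref{t1}. Constants may now also depend on $t$. We use the following elementary fact. Suppose that on a square
\begin{equation}
|f_j|\le C2^{-j\delta},\qquad|\nabla f_j|\le C2^{j(1-\delta)},\qquad0<\delta\le1. \label{hold}
\end{equation}
Then $\sum_jf_j$ is H\"older continuous there with every exponent below $\delta$.

By (\ref{En}) and (\ref{psin}), the $n$th term of (\ref{spec}) is
\begin{equation}
\frac{P'}\pi e^{-itE}\Big[\cos\big(\Theta(x)-\Theta(y)\big)+(-1)^n\cos\big(\Theta(x)+\Theta(y)\big)\Big]+e_n, \label{term}
\end{equation}
where
\begin{equation}
|e_n|+\frac{|\nabla e_n|}P\le C\Big(\frac{\sqrt{P'}}\nu+\frac{P'}{P^2}\Big)\le\frac{C}{\nu\sqrt P}. \label{en}
\end{equation}
For fixed $g>0$ we have $\Omega\ge cP$, and the last bound improves to $C/(\nu P)$.

Let $\chi_0$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_1(s)=\chi_0(s)-\chi_0(2s)$, so that
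\[
1=\chi_0(\nu/N)+\sum_{M=2N,4N,\dots}\chi_1(\nu/M).
\]
Let $T_M$ be the sum over $n$ of the main term of (\ref{term}), weighted by $\chi_1(\nu/M)$. Following the method of Berry and Tabor \cite{bt}, we apply Poisson summation:
\begin{equation}
T_M=\sum_{k\in\mathbb Z}\sum_\pm\frac{(-i)^k}{2\pi}\int\chi_1\Big(\frac\nu M\Big)P'\,e^{\mp i(x^3-(-1)^ky^3)/6v}\,e^{i(\pi k\nu-tE\pm z_kP)}\,d\nu . \label{poisson}
\end{equation}
For $g>0$, the equation $\pi k=t\Omega(\nu)$ has a positive root exactly when $k>t/\pi$, namely $\nu_k=I(\rho_k)/g$. We claim that for large $M$,
\begin{equation}
T_M=\sum_{k>t/\pi}\chi_1(\nu_k/M)A_k+B_M,\qquad B_M=O(1/v(M)). \label{block}
\end{equation}
If $t\notin\pi\mathbb Z$, this holds uniformly in $g\in[0,g_0]$, the sum being empty for $g=0$. If $g>0$ is fixed, it holds for every $t$.

In the estimates below, $P,E,\Omega,v$ without an argument are taken at $M$. In the variable $s=\nu/M$, the amplitude in (\ref{poisson}) and its derivatives are $O(P)$.

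Suppose first that $t\notin\pi\mathbb Z$ and $gM\le\delta$. Choose $\delta$ so small that $t\Omega(\nu)$ stays away from $\pi\mathbb Z$ for $g\nu\le2\delta$. Then no $\nu_k$ lies in the support. Since $z_kP'=O(M^{-1/2})$, the $s$ derivative of the phase has modulus at least $cM(1+|k|)$. Two integrations by parts give $T_M=O(PM^{-2})=O(1/v)$.

Suppose next that $gM\ge\delta$, which for fixed $g>0$ covers all large $M$. By (\ref{convex}), $E''\asymp\Omega/M$ on $[M/8,8M]$. If $\pi k=t\Omega(\nu)$ has no root in $[M/4,4M]$, the $s$ derivative of the phase has modulus at least $cM(|k|+\Omega)$ on the support. Its higher derivatives are $O(M\Omega)$. After two integrations by parts, all such $k$ together contribute $O(PM^{-2}\Omega^{-1})=O(1/v)$.

There remain $O(\Omega)$ values of $k$. For each, the phase is $E[\Psi_0(s)+\eta\Psi_1(s)]$, where
\[
\Psi_0=\frac{\pi kMs-tE(Ms)}{E},\qquad\Psi_1=\frac{P(Ms)}P,\qquad\eta=\pm\frac{z_kP}E=O(1/v).
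\]
On $[\frac18,8]$ the functions $\Psi_0,\Psi_1$ are bounded with all derivatives, and $\Psi_0''\le-c$. So the stationary phase formula \cite[Thm.~7.7.5]{hor} applies uniformly with large parameter $E$. Its leading term has size $O(P/\sqrt E)=O(1/\Omega)$, and its error is $O(1/(\Omega E))$. The stationary point is $\nu_k/M+O(\eta)$. Expanding to second order in $\eta$, the critical value is
\[
\pi k\nu_k-tE(\nu_k)\pm z_kP(\nu_k)+\frac{z_k^2P'(\nu_k)^2}{2tE''(\nu_k)}+O(E\eta^3).
\]
Here $E\eta^3=O(1/v)$, because $E\le Cv^2$. From $\Omega=\pi/\tau$ and $P'=\Omega/v$ we find
\[
\pi k\nu_k-tE(\nu_k)=\frac{S_k}g,\qquad P(\nu_k)=\frac{\rho_k}{\sqrt g},\qquad\frac{P'(\nu_k)^2}{tE''(\nu_k)}=q_k .
\]
The factor containing $x^3$ and $y^3$ is $1+O(1/v)$. So the $(k,\pm)$ term of (\ref{poisson}) equals $\chi_1(\nu_k/M)A_k^\pm+O(1/(\Omega v))$. Summing over the $O(\Omega)$ values of $k$ proves (\ref{block}).

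We now add the blocks. The smoothly truncated series (\ref{spec}) converges to $K_g$ as a distribution. By (\ref{pair}), the truncated series of the $A_k$ converges in $L^2_{loc}$. Hence, for large $N$, (\ref{main}) holds with
\begin{equation}
\begin{split}
R_g={}&\sum_n\chi_0(\nu/N)e^{-itE_n}\psi_n(x)\psi_n(y)-\sum_{k>t/\pi}\chi_0(\nu_k/N)A_k\\
&+\sum_n\big(1-\chi_0(\nu/N)\big)e_n+\sum_MB_M .
\end{split}\label{R}
\end{equation}

Fix $g>0$. The first two sums are finite and smooth. In the third, group the terms with $2^j\le P<2^{j+1}$. By the improved form of (\ref{en}), the groups satisfy (\ref{hold}) with $\delta=1$. In the fourth, $B_M=O(P^{-3})$. Estimating $T_M$ and the $A_k$ term by term gives $\nabla^2B_M=O(P^3)$. The interpolation inequality
\[
\|\nabla B\|_\infty\le C\|B\|_\infty^{1/2}\|\nabla^2B\|_\infty^{1/2}+C\|B\|_\infty
\]
then gives $\nabla B_M=O(1)$. Since $P(M)$ grows geometrically along the dyadic $M$, (\ref{hold}) applies again. This proves the H\"older continuity of $R_g$.

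Finally let $t\notin\pi\mathbb Z$ and $g\to0$, with $N$ fixed. By (\ref{sizes}), (\ref{en}) and (\ref{block}), the last two sums in (\ref{R}) are $O(N^{-1/(2d+2)})$ uniformly in $g\in[0,g_0]$. The second sum is empty for small $g$. For the first, let $H_0$ be the undeformed Hamiltonian. We have $\langle\psi_n,H_0\psi_n\rangle\le E_n\to n+\frac12$. By orthogonality and induction on $n$, each $\psi_n$ tends, up to sign, to the $n$th Hermite function in the form norm of $H_0$, and hence uniformly. At $g=0$ the right side of (\ref{R}) is $K_0$. Therefore
\[
\limsup_{g\to0}\sup_{|x|,|y|\le L}|R_g-K_0|\le CN^{-1/(2d+2)} .
\]
Letting $N\to\infty$ completes the proof.

\section{Appendix: 3}

Here we prove Theorem \ref{t2}. By (\ref{largek}), $A_k-\mathcal Nc_kk^{-1}\cos(\kappa kz_k)$ is locally $O(k^{-2})$ and has gradient $O(k^{-1})$. Dyadic groups of these differences satisfy (\ref{hold}) with $\delta=1$. So (\ref{weyl}) follows from Theorem \ref{t1}.

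\medskip\noindent\emph{Part (a).} We use the degree four case of a theorem of Baker \cite[Thm.~5.1]{baker}; see also \cite{bcs}. Let $0<\delta<1/8$ and $\epsilon>0$, and let $N$ be large in terms of these. If
\[
\Big|\sum_{k\le N}e^{2\pi i(\alpha_1k+\dots+\alpha_4k^4)}\Big|\ge N^{1-\delta},
\]
then there are integers $1\le\ell\le N^{4\delta+\epsilon}$ and $r_1,\dots,r_4$ with $|\ell\alpha_j-r_j|\le N^{4\delta-j+\epsilon}$.

Take $\delta<1/(6\mu)$. Suppose that for some large $N$ and some real $\theta$, the sum with phase $\alpha k^4-\gamma k^2+\theta k$ has modulus at least $N^{1-\delta}$. Then $\alpha$ and $\gamma$ are within $\ell^{-1}N^{4\delta-2+\epsilon}$ of fractions $r/\ell$ and $r'/\ell$. Since $\gamma>0$ is fixed, $0<r'\le C\ell$. As $\Lambda=\alpha/\gamma^3$, the hypothesis gives
\[
c\,\ell^{-3\mu}\le\Big|\Lambda-\frac{r\ell^2}{r'^3}\Big|\le C\ell^{-1}N^{4\delta-2+\epsilon}.
\]
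With $\ell\le N^{4\delta+\epsilon}$, this implies $N^2\le CN^{3\mu(4\delta+\epsilon)}$. That is false for small $\epsilon$ and large $N$, because $12\mu\delta<2$.

These sums are therefore $O(N^{1-\delta})$ uniformly in $\theta$. The factor $(-i)^k$, the cosine and the parity conditions $(1\pm(-1)^k)/2$ only shift $\theta$. By partial summation, the part of (\ref{weyl}) with $2^j\le k<2^{j+1}$ satisfies (\ref{hold}). This proves the H\"older estimate. For almost every $\Lambda$ the hypothesis holds with every $\mu>2$, which gives the last statement of (a).

\medskip\noindent\emph{Part (b).} Now $\alpha$ and $\gamma$ are rational, so $c_k$ is periodic on $\mathbb Z$. Also $c_{-k}=(-1)^kc_k$. Hence the restriction of $c_k$ to even $k$ is an even sequence $\sum_ra_re^{2\pi irk/Q}$, with $a_{-r}=a_r$. Its restriction to odd $k$ is an odd sequence $\sum_rb_re^{2\pi irk/Q}$, with $b_{-r}=-b_r$. These symmetries give
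\begin{align*}
\sum_{k\ge2\ \mathrm{even}}\frac{c_k}k\cos k\theta&=\sum_ra_r\sum_{k\ge1}\frac{\cos k(\theta+2\pi r/Q)}k,\\
\sum_{k\ge1\ \mathrm{odd}}\frac{c_k}k\cos k\theta&=i\sum_rb_r\sum_{k\ge1}\frac{\sin k(\theta+2\pi r/Q)}k .
\end{align*}
In the first line $\theta=\kappa(x-y)$, and $\sum_kk^{-1}\cos k\phi=-\log|2\sin(\phi/2)|$ gives the logarithms. In the second line $\theta=\kappa(x+y)$, and the inner sums are sawtooth functions of slope $-\frac12$. The slopes cancel because $\sum_rb_r=0$. The result is a step function, and it is not constant because $c_1\ne0$.

Parseval's identity gives $\sum|a_r|^2=1/2$. Different values of $r$ are singular on different lines, so the kernel is unbounded.

\medskip\noindent\emph{Part (c).} In this case $\alpha$ or $\gamma$ is irrational. The increment of $\widetilde R_g$ is $O(|h|^{3/4})$ and does not affect (\ref{incr}). The increment of the series is
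\[
\frac{\mathcal N|h|}2\sum_{k\ne0}c_{|k|}\,U(kh)\,e^{i\kappa kz_k},\qquad U(\xi)=\frac{e^{i\kappa\xi}-1}{|\xi|}.
\]
We take the squared modulus and integrate against $\chi$. For indices $k,l$ of opposite parity, the wave vectors differ by at least $\kappa(|k|+|l|)$. Since $U$ is bounded and $\widehat\chi$ decays rapidly, these pairs contribute $O(h^2)$.

For $l=k+j$ with $j$ even and $k$ in one parity class, we get a value of $\widehat\chi$ that decays rapidly in $j$. After division by $|h|$, it is multiplied by
\begin{equation}
\frac{|\mathcal N|^2}4\,|h|\sum_kc_{|k|}\,\overline{c_{|k+j|}}\;U(kh)\,\overline{U((k+j)h)} . \label{corr}
\end{equation}
By the Cauchy--Schwarz inequality, (\ref{corr}) is bounded uniformly in $j$ and small $h$. So we may take the limit for each $j$ separately.

Let $j\ne0$. Apart from finitely many $k$ and a constant factor,
\[
c_{|k|}\,\overline{c_{|k+j|}}=\exp2\pi i\big(-4\alpha jk^3-6\alpha j^2k^2-4\alpha j^3k+2\gamma jk\big).
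\]
If $\alpha$ is irrational, so is the cubic coefficient. Otherwise the linear coefficient is irrational. By Weyl's equidistribution theorem, the sequence has mean zero on each parity class, for both signs of $k$. The function $U$ is bounded, continuous away from $0$, and $O(1/|\xi|)$. Approximating it by step functions shows that (\ref{corr}) tends to zero.

For $j=0$ the two parity classes together give a Riemann sum, with limit
\[
\frac{|\mathcal N|^2}4\int|U|^2d\xi=\frac{\pi\kappa|\mathcal N|^2}2=\frac1{2\varpi\sqrt{2g}} .
\]
This proves (\ref{incr}). If the kernel were H\"older continuous with an exponent above $1/2$ on some open set, the limit would vanish for every $\chi$ supported there, which contradicts (\ref{incr}).

\end{document}
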